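\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\newcommand{\Lum}{{\cal L}_{\rm int}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Distinguishing graviton exchange from contact interactions\\ by reversing the charge of one beam}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $e^+e^-$ collisions, contact interactions can imitate most of the signal of virtual graviton exchange. We show that crossing symmetry prevents them from doing so in Bhabha and M\o ller scattering at the same time. At Born level we determine exactly the largest identification reach over all polarizations, energy scans and observables. Giving part of the running time to $e^-e^-$ raises the attainable $\chi^2$ by a factor 5.6 over the best Bhabha analysis, or by 3.2 if the $e^-e^-$ luminosity is three times lower. With the 0.5 TeV data sets and uncertainties assumed in earlier work, the reach against arbitrary combinations of contact interactions grows from 2.9 to 3.8 TeV. At the $\chi^2$ threshold that gave 3.1 TeV against one model at a time, it is 4.1 TeV. A sum rule extends the test to neutral vector bosons of any mass.
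\end{abstract}

\section{Introduction}

New particles too heavy to be produced can still distort the cross sections predicted by the standard model (SM). The {\it discovery reach} on such a scenario is the largest mass scale at which the distortion is visible. The {\it identification reach} is the largest scale at which no competing scenario reproduces it, whatever the couplings of the competitor. Pankov, Paver and Tsytrinov \cite{source,PPT06} evaluated both for $e^+e^-\to\bar ff$, $f=e,\mu,\tau,c,b$, at the International Linear Collider (ILC) with polarized beams. The scenarios are these.

{\it a)} Graviton exchange in the ADD model of large extra dimensions \cite{ADD}. It is described by the dimension-8 operator $T^{\mu\nu}T_{\mu\nu}$, whose strength in the convention of \cite{Hewett} is
\begin{equation}
g=\lambda/\Lambda_H^4,\qquad \lambda=\pm1 .
\end{equation}

{\it b)} Dimension-6 contact interactions (CI) \cite{ELP},
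\begin{equation}
{\cal L}^{\rm CI}=\frac{4\pi}{1+\delta_{ef}}\sum_{\alpha,\beta={\rm L,R}}
\frac{\eta_{\alpha\beta}}{\Lambda_{\alpha\beta}^2}\,
(\bar e_\alpha\gamma_\mu e_\alpha)(\bar f_\beta\gamma^\mu f_\beta).
\label{CI}
\end{equation}
We let all the coefficients vary together, independently for each flavor.

{\it c)} Gauge bosons in ${\rm TeV}^{-1}$-size extra dimensions \cite{TeV}. In the contact limit used in \cite{source} this is a particular case of (\ref{CI}).

For $\sqrt s=0.5$ TeV and $100\ {\rm fb}^{-1}$, Ref.~\cite{source} finds that graviton exchange can be discovered up to $\Lambda_H=4.3$ TeV, but identified only up to 3.1 TeV. Since $\chi^2\propto\Lambda_H^{-8}$, more than 90\% of the signal $\chi^2$ is lost. We recover most of it by fitting together the processes
\begin{equation}
e^+e^-\to e^+e^-\qquad{\rm and}\qquad e^-e^-\to e^-e^- .
\label{proc}
\end{equation}
The physical reason is familiar. A vector force changes sign when one particle is replaced by its antiparticle, and gravity does not.

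LHC dijet data put lower limits of 8.5--12 TeV on the ADD cutoff, depending on the convention \cite{CMS18}; see also the update \cite{CMS26}. We keep the ILC benchmarks to allow a direct comparison with the literature. The optimal gain factors derived below do not depend on the collider energy.

\section{Derivation of the discovery reaches}

We work at Born level with massless fermions. Let
$\Pi_{\alpha\beta}(x)=e^2[1/x+g_\alpha g_\beta/(x-M_Z^2)]$, with $g_{\rm R}=\tan\theta_W$ and $g_{\rm L}=-\cot2\theta_W$. The four-electron amplitudes given in Eq.~(7) and Table~1 of \cite{PPT06} can be written in terms of two functions,
\begin{align}
A_\alpha(x;y,z)&=x\,[\Pi_{\alpha\alpha}(y)+\Pi_{\alpha\alpha}(z)+c_{\alpha\alpha}+5gx],\nonumber\\
A_{\rm LR}(x,y)&=x\,[\Pi_{\rm LR}(y)+c_{\rm LR}-g(4x+3y)],
\label{amp}
\end{align}
where $c_{\alpha\beta}=4\pi(1+\delta_{\alpha\beta})\eta_{\alpha\beta}/\Lambda_{\alpha\beta}^2$. We label the initial helicity states by B (Bhabha) or M (M\o ller), followed by $|J_z|$. With $\tau=-t/s$ and $v=-u/s=1-\tau$, the cross sections on $0<\tau<1$ are $\dd\sigma/\dd\tau=H/(4\pi s)$, where
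\begin{align}
H_{\rm B1}&=|A_\alpha(u;s,t)|^2+|A_{\rm LR}(t,s)|^2, &
H_{\rm B0}&=|A_{\rm LR}(s,t)|^2,\nonumber\\
H_{\rm M1}&=\tfrac12|A_{\rm LR}(u,t)|^2+\tfrac12|A_{\rm LR}(t,u)|^2, &
H_{\rm M0}&=\tfrac12|A_\alpha(s;t,u)|^2 .
\label{xs}
\end{align}
Each label covers two mirror states. For $f\neq e$ only $|J_z|=1$ contributes, and the graviton terms in the two amplitudes are $gu(4u+3s)$ and $-gt(4t+3s)$.

We compare the ADD prediction ($c=0$) with that of a competitor, which has no graviton term and has couplings parameterized as
\begin{equation}
c_{\rm LL}=-gs\,C_{\rm L},\qquad c_{\rm RR}=-gs\,C_{\rm R},\qquad c_{\rm LR}=-gs\,D .
\label{CD}
\end{equation}
Here $\sqrt s$ is the highest energy of the run. Let $\Lum$ be a reference luminosity, and let a given sample have luminosity $\ell\Lum$. To leading order in the deviations, the $\chi^2$ between the two predictions and the resulting reach are
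\begin{equation}
\chi^2=\frac{\Lum s^3}{\pi\Lambda_H^8}\,Q,\qquad
\Lambda_H^{\rm reach}=\left(\frac{\Lum s^3\,J}{\pi\chi^2_{\rm CL}}\right)^{1/8},
\label{reach}
\end{equation}
with $Q$ a quadratic polynomial in the competitor's couplings. For discovery $J=J^{\rm DIS}=Q(0)$, and for identification $J=J^{\rm ID}=\min Q$. At 0.5 TeV and $100\ {\rm fb}^{-1}$, $\Lum s^3/\pi=1.937\times10^5\ {\rm TeV}^8$.

\medskip
{\it Arbitrary measurements.} Let $\rho$ be any spin density matrix of the beams, and let $A$ be the amplitude matrix, normalized so that $\sigma={\rm tr}(A\rho A^\dagger)$. Any classification of the events by angles and spins corresponds to operators $E_i\ge0$ with $\sum_iE_i\le1$. The expected counts are $N_i=\ell\Lum\,{\rm tr}(E_iA\rho A^\dagger)$. A small change $\delta A$ shifts them by $\delta N_i=2\ell\Lum\,{\rm Re\,tr}(E_i\,\delta A\,\rho A^\dagger)$. The Cauchy--Schwarz inequality, applied to each $i$, gives
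\begin{equation}
\sum_i\frac{(\delta N_i)^2}{N_i}\le4\ell\Lum\sum_i{\rm tr}(E_i\,\delta A\,\rho\,\delta A^\dagger)
\le4\ell\Lum\,{\rm tr}(\delta A\,\rho\,\delta A^\dagger).
\label{CS}
\end{equation}
This is the standard bound of classical by quantum Fisher information \cite{BC}. A flavor reconstructed with efficiency $\epsilon_f$ enters the right-hand side with a factor $\epsilon_f$, and systematic errors can only lower $\chi^2$. Away from the $Z$ pole the amplitudes are real, so equality holds for pure beam helicities if the angle and the final helicities are recorded.

Only the helicity-diagonal elements of $\rho$ contribute to the last trace. States of different $J_z$ do not interfere after azimuthal integration, and the two $J_z=0$ states lead to different final helicities. The bound for any polarization, transverse included, is therefore an average of the bounds for helicity states.

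Consider a sample at squared energy $rs$, $0<r\le1$, and set the contact couplings with $f\ne e$ to zero. Write $C$ for the relevant $C_\alpha$. Inserting (\ref{amp})--(\ref{CD}) into (\ref{CS}) gives the following contributions to $Q$ per unit $\ell$:
\begin{align}
Q_{\rm B1}&=r\int_0^1\!\dd\tau\,\Big\{v^2(C-5rv)^2+\tau^2[D-r(3-4\tau)]^2\Big\}+\tfrac25nr^3\nonumber\\
&=r\Big[\tfrac13\big(C-\tfrac{15}4r\big)^2+\tfrac13D^2+br^2\Big],\qquad b=\tfrac{41}{80}+\tfrac25n,\nonumber\\
Q_{\rm B0}&=r\int_0^1\!\dd\tau\,[D-r(1+3v)]^2=r\Big[\big(D-\tfrac52r\big)^2+\tfrac34r^2\Big],\label{Q}\\
Q_{\rm M1}&=r\int_0^1\!\dd\tau\,v^2[D+r(3+v)]^2=r\Big[\tfrac13\big(D+\tfrac{15}4r\big)^2+\tfrac1{80}r^2\Big],\nonumber\\
Q_{\rm M0}&=\tfrac12\,r\,(C+5r)^2 .\nonumber
\end{align}
The term in $n=\sum_{f\ne e}\epsilon_fN_c^f$ comes from the annihilation channels, where each of the two amplitudes gives $\int_0^1\tau^2(3-4\tau)^2\dd\tau=1/5$. For electrons alone $n=0$. With the channels and efficiencies of \cite{source}, $n=2(0.95)+3(0.35)+3(0.60)=4.75$.

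At $C=D=0$ and $r=1$ the four values in (\ref{Q}) are $5.2+0.4n$, $7$, $4.7$ and $12.5$. Hence every $e^+e^-$ analysis of these channels with total luminosity $\Lum$ obeys
\begin{equation}
J^{\rm DIS}\le7.1 .
\label{disc}
\end{equation}

\medskip
{\it ILC conditions.} We now adopt the data sets of \cite{PPT06}: $\sqrt s=0.5$ TeV, $\Lum=100\ {\rm fb}^{-1}$, $\ell=1$ for $e^+e^-$ and $\ell=1/3$ for $e^-e^-$. Electrons are 80\% polarized and positrons 60\%, and the four sign choices share the luminosity equally. The range $|\cos\theta|<0.9$ is divided into nine bins of width $h=0.1$ in $\tau$. The luminosity error is 0.5\% and each relative polarization error is 0.2\%. As in \cite{PPT06}, errors are uncorrelated between bins; a coherent normalization error is treated in Section~\ref{sec:null}. We take the luminosity error to be common to all polarizations within a bin.

To keep the calculation explicit we neglect $M_Z$, set $\sin^2\theta_W=1/4$ and $\alpha_{\rm em}=1/128$, and evaluate cross sections at the bin centers. None of these approximations enters (\ref{Q}). Then $\Pi_{\alpha\alpha}(x)=2\Pi_{\rm LR}(x)=k/x$ with $k=4e^2/3$. After averaging over mirror states,
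\begin{equation}
\frac{\dd\sigma^{\rm SM}}{\dd\tau}=\frac{k^2}{4\pi s}\,S,\qquad
\frac{\dd\sigma^{\rm ADD}-\dd\sigma^{\rm CI}}{\dd\tau}=-\frac{2kgs^2}{4\pi s}\,(CU+DV+W),
\label{lin}
\end{equation}
where now $C=(C_{\rm L}+C_{\rm R})/2$. The four functions are listed in Table~\ref{tab:fun}.

\begin{table}[!htb]
\caption{The functions in Eq.~(\ref{lin}). In the last row, add the same terms with $\tau\leftrightarrow v$.\label{tab:fun}}
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcccc}\hline
 & $S$ & $U$ & $V$ & $W$\\ \hline
B1 & $v^4/\tau^2+\tau^2/4$ & $v^3/\tau$ & $-\tau^2/2$ & $-5v^4/\tau+\tau^2(3-4\tau)/2$\\
B0 & $1/(4\tau^2)$ & $0$ & $1/(2\tau)$ & $-(1+3v)/(2\tau)$\\
M0 & $1/(2\tau^2v^2)$ & $1/(2\tau v)$ & $0$ & $5/(2\tau v)$\\
M1 & $v^2/(8\tau^2)$ & $0$ & $v^2/(4\tau)$ & $v^2(3+v)/(4\tau)$\\ \hline
\end{tabular}
\end{center}
\end{table}

We merge each polarization setting with its mirror image, which can only lower $\chi^2$. This leaves two samples per process. Their $|J_z|=1$ fractions are $(1\pm q)/2$, with $q=0.48$ for Bhabha and $q=0.64$ for M\o ller scattering. For $X=S,U,V,W$, with subscripts denoting $|J_z|$, define
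\begin{equation}
\bar X=\frac{X_1+X_0}{2},\qquad a=q\,\frac{S_1-S_0}{S_1+S_0},\qquad
\hat X=q\,\frac{X_1-X_0}{2}-a\bar X .
\end{equation}
The combination $\bar X$ describes the unpolarized cross section and $\hat X$ the double-spin asymmetry.

Let $N_0=k^2\Lum/(4\pi s)=2.12\times10^5$. In units of $1/N_0$, the half-sum and the half-difference of the two samples each have statistical variance $\bar S/(\ell h)$, and their covariance is $a\bar S/(\ell h)$. The barred and hatted observables are therefore statistically uncorrelated. The luminosity error affects only the barred one, because $\hat S=0$, and the error on $q$ affects only the hatted one. Their variances are
\begin{equation}
\bar\Sigma=\frac{\bar S}{\ell h}+\xi\bar S^2,\qquad
\hat\Sigma=\frac{(1-a^2)\bar S}{\ell h}+\xi_P\,a^2\bar S^2,
\label{var}
\end{equation}
with $\xi=(0.005)^2N_0=5.3$ and $\xi_P=2(0.002)^2N_0=1.7$. It follows that
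\begin{equation}
Q=\sum_{\rm bins}\left[\frac{(C\bar U+D\bar V+\bar W)^2}{\bar\Sigma}
+\frac{(C\hat U+D\hat V+\hat W)^2}{\hat\Sigma}\right].
\label{Qbin}
\end{equation}
Table~\ref{tab:bins} lists every term. The sums for the two processes are
\begin{align}
Q_{\rm B}&=0.0271C^2+0.0215CD+0.1722D^2-0.2568C-0.8475D+1.643,\nonumber\\
Q_{\rm M}&=0.0292C^2+0.0065CD+0.0065D^2+0.3153C+0.0812D+0.939 .
\label{QBM}
\end{align}

\begin{table}[!htb]
\caption{Terms of Eq.~(\ref{Qbin}). Barred entries are $10^3\bar X/\bar\Sigma^{1/2}$ and hatted entries are $10^3\hat X/\hat\Sigma^{1/2}$.\label{tab:bins}}
\begin{center}\small
\begin{tabular}{c|rrr|rrr|rrr|rrr}\hline
 & \multicolumn{6}{c|}{Bhabha} & \multicolumn{6}{c}{M\o ller}\\
$\tau$ & $\bar U$&$\bar V$&$\bar W$&$\hat U$&$\hat V$&$\hat W$&$\bar U$&$\bar V$&$\bar W$&$\hat U$&$\hat V$&$\hat W$\\ \hline
0.1&34& 23&$-241$&40& $-71$&86&31&11&200&$-14$&31&51\\
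0.2&61& 59&$-444$&51& $-82$&75&51&13&305&$-11$&28&50\\
0.3&70& 99&$-555$&53& $-77$&51&62&11&350& $-7$&22&44\\
0.4&61&132&$-563$&49& $-69$&36&67& 9&367& $-5$&18&39\\
0.5&42&147&$-504$&37& $-64$&41&68& 9&372& $-4$&16&37\\
0.6&23&143&$-423$&21& $-73$&63&67& 9&367& $-5$&18&39\\
0.7&10&120&$-350$& 8& $-96$&78&62&11&350& $-7$&22&44\\
0.8& 3& 86&$-302$& 2&$-120$&71&51&13&305&$-11$&28&50\\
0.9& 0& 44&$-283$& 0&$-140$&42&31&11&200&$-14$&31&51\\ \hline
\end{tabular}
\end{center}
\end{table}

The published discovery reaches, which include $M_Z$ and radiative corrections, test these approximations. For unpolarized beams only the barred terms remain. They give $J^{\rm DIS}=1.61$ for Bhabha and $0.92$ for M\o ller scattering, that is, 4.11 and 3.83 TeV at $\chi^2_{\rm CL}=3.84$. Ref.~\cite{PPT06} has 4.1 and 3.8 TeV. With polarization we obtain 4.12 and 3.84 TeV, below the published 4.3 and 4.1 TeV.

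\section{Assessment of the identification reaches}

Identification has been studied with unpolarized angular distributions \cite{PP}, Legendre moments \cite{Rizzo02} and the center--edge asymmetry \cite{OPP}. The strongest ILC results we know of that allow all the couplings (\ref{CI}) at once are those of \cite{PTP07,PPT07}. Ref.~\cite{PTP07} obtains at best 2.9 TeV at the benchmark above, and 6.4 TeV for $\sqrt s=1$ TeV and $1000\ {\rm fb}^{-1}$. More recently, Ref.~\cite{Fuks} separated dimension-8 from dimension-6 four-electron operators using $e^+e^-$ runs at several energies.

The two processes (\ref{proc}) were compared as probes of gravitons in \cite{Rizzo99} and of contact interactions in \cite{PP03}. Ref.~\cite{PPT06} analyzed M\o ller scattering on its own and found an identification reach of only 2.1 TeV. To our knowledge, the two have not been fitted together for identification.

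The benefit can be read from (\ref{amp}). The graviton term $5gx$ has $x=u<0$ in Bhabha scattering and $x=s>0$ in M\o ller scattering, while $c_{\alpha\alpha}$ is the same number in both. By (\ref{Q}), a competitor needs $C=15/4$ to imitate the first process and $C=-5$ to imitate the second. If B1 and M0 are run at $r=1$ with $\ell_{\rm M0}=\ell_{\rm B1}/2$, the linear terms of $Q$ cancel altogether. For an ideal measurement, the identification reach of that run {\it equals} its discovery reach.

\medskip
{\it The optimal run.} Fix the total running time, and let $\Lum$ be the luminosity it would yield in $e^+e^-$ at the highest energy. A time fraction $p$ then gives $\ell=p$ in $e^+e^-$ and $\ell=\kappa p$ in $e^-e^-$; we assume that lower energies give no more. Ref.~\cite{PPT06} takes $\kappa=1/3$, and $\kappa=0$ represents $e^+e^-$ running alone. We show that {\it the maximum of $J^{\rm ID}$ over all energies up to $\sqrt s$, all beam spin states, all time allocations and all observables is the number $J^*$ in Table~\ref{tab:opt}}. The proof uses the minimax argument of optimal experimental design \cite{design}.

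\begin{table}[!htb]
\caption{Optimal runs at fixed total time. Each time fraction $p$ is shared equally by the two mirror states, and all running is at $r=1$.\label{tab:opt}}
\begin{center}
\begin{tabular}{cc|rc|ccc|c}\hline
$n$&$\kappa$&$C$&$D$&$p_{\rm B1}$&$p_{\rm B0}$&$p_{\rm M0}$&$J^*$\\ \hline
0&0&$3.750$&1.669&0.599&0.401&0&1.441\\
0&1/3&$0.273$&0.529&0.415&0.037&0.548&4.635\\
0&1&$-0.995$&0&0.559&0&0.441&8.019\\ \hline
4.75&0&$3.750$&1.070&0.800&0.200&0&2.794\\
4.75&1/3&$0.734$&0.325&0.476&0.024&0.500&5.480\\
4.75&1&$-0.732$&0&0.588&0&0.412&9.108\\ \hline
\end{tabular}
\end{center}
\end{table}

The entries $C$, $D$ and $J^*$ are defined at $r=1$ by
\begin{align}
\kappa=0:&\quad J^*=Q_{\rm B1}=Q_{\rm B0},\qquad C=\tfrac{15}4,\quad D=\tfrac14\big(15-\sqrt{57+24b}\,\big);\nonumber\\
\kappa=\tfrac13:&\quad J^*=Q_{\rm B1}=Q_{\rm B0}=\tfrac13Q_{\rm M0};\label{point}\\
\kappa=1:&\quad J^*=Q_{\rm B1}=Q_{\rm M0},\qquad D=0,\quad C^2+45C+\tfrac{375}8=6b .\nonumber
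\end{align}
For example, $J^*=(\sqrt{9249/5}-35)^2/8$ when $n=0$ and $\kappa=1$.

We first prove the upper bound. At the tabulated $(C,D)$ and $r=1$, none of $Q_{\rm B1}$, $Q_{\rm B0}$, $\kappa Q_{\rm M0}$, $\kappa Q_{\rm M1}$ exceeds $J^*$. Indeed, those not fixed by (\ref{point}) are $Q_{\rm B0}=7$ and $Q_{\rm M1}=4.7$ for $\kappa=1$, and $Q_{\rm M1}/3<2.1$ for $\kappa=1/3$.

Lower energies do no better. Each function in (\ref{Q}) has the form $F(r)=a_1r+a_2r^2+a_3r^3$ with $a_3>0$, so that
\begin{equation}
F(1)-F(r)=(1-r)\left[F(1)+(a_2+a_3)r+a_3r^2\right].
\end{equation}
For B1, B0, M1 and M0, the sum $a_2+a_3$ equals $5.2+0.4n-2.5C$, $7-5D$, $4.7+2.5D$ and $12.5+5C$, respectively. It is negative only for Bhabha states in the rows with $\kappa=0$. There $|a_2+a_3|<4.2$, $a_3\ge5.2$ and $F(1)>1.44$, so the bracket has a negative discriminant. Thus $F(r)\le F(1)$ in all cases. By (\ref{CS}), the one competitor $C_{\rm L}=C_{\rm R}=C$, $D$ has $Q\le J^*$ in every run and every analysis. Hence $J^{\rm ID}\le J^*$.

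To attain the bound, take pure beam helicities and record the final helicities, so that (\ref{CS}) is an equality. The fractions in Table~\ref{tab:opt} solve
\begin{equation}
\tfrac12\kappa\,p_{\rm M0}(C+5)=\tfrac13p_{\rm B1}\big(\tfrac{15}4-C\big),\qquad
\tfrac13p_{\rm B1}D=p_{\rm B0}\big(\tfrac52-D\big).
\end{equation}
These equations state that $Q$ is stationary in $C_{\rm L}$, $C_{\rm R}$ and $D$. It is also stationary in the couplings with $f\ne e$ at zero, because $\int_0^1\tau^2(3-4\tau)\dd\tau=0$. Since $Q$ is convex, this point is its minimum. Every state used contributes $J^*$ per unit time, so $J^{\rm ID}=J^*$. This completes the proof.

For electrons alone, $e^-e^-$ running therefore multiplies the best attainable $\chi^2$ by 5.6 for $\kappa=1$ and by 3.2 for $\kappa=1/3$. With all five flavors the factors are 3.3 and 2.0. For $\kappa=1$, $J^*$ exceeds even the $e^+e^-$ {\it discovery} bound (\ref{disc}). No assumption on the competitors, such as flavor universality, can then bring $e^+e^-$ running to the same level.

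The gain survives a much poorer $e^-e^-$ luminosity. In the optimal $e^+e^-$ run the minimum of $Q$ is nondegenerate and has $C=15/4$. Moving a small time fraction $\varepsilon$ to M0 changes it by $\varepsilon(1225\kappa/32-J^*)+O(\varepsilon^2)$. This is positive for $\kappa>0.038$ if $n=0$, and for $\kappa>0.073$ if $n=4.75$. A beam--beam study with nominal ILC parameters finds $\kappa\simeq0.2$ \cite{lumi}.

\medskip
{\it Reaches under ILC conditions.} The minimum of $Q_{\rm B}$ in (\ref{QBM}) lies at $(C,D)=(3.85,2.22)$ and equals $0.21$. With the threshold $\chi^2_{\rm CL}=7.82$ of \cite{PTP07} this gives 2.91 TeV, in agreement with the 2.9 TeV found there. With 3.84 it gives 3.18 TeV, within 3\% of the value in \cite{source}.

The linear terms of $Q_{\rm B}$ and $Q_{\rm M}$ have opposite signs. The minimum of their sum lies at $(C,D)=(-1.08,2.23)$, and
\begin{equation}
J^{\rm ID}=\min\,(Q_{\rm B}+Q_{\rm M})=1.70 .
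\label{main}
\end{equation}
This is eight times the Bhabha value. The reach is 3.78 TeV for $\chi^2_{\rm CL}=7.82$ and 4.14 TeV for 3.84. The latter is 95\% of the joint discovery reach, 4.36 TeV.

Equation (\ref{main}) uses both data sets of \cite{PPT06}, and so twice the running time of the $e^+e^-$ set. Halving both luminosities at most doubles each variance (\ref{var}), which gives $J^{\rm ID}\ge0.84$ at equal time. At 1 TeV and $1000\ {\rm fb}^{-1}$, $\xi$ and $\xi_P$ are larger by a factor 2.5. Then $J^{\rm ID}\ge1.70/2.5$, with or without the halving.

Table~\ref{tab:id} collects the results. Its second row combines the four channels in Table~II of \cite{PTP07} by adding their minimized $\chi^2$. At 0.5 TeV, for instance, $7.82\Lambda_H^8=7.82(2.9)^8+9.49(2.3^8+2.9^8+2.4^8)$.\footnote{Ref.~\cite{PPT07} quotes all-flavor reaches of 4.8 and 5.2 TeV for 500 and $1000\ {\rm fb}^{-1}$ at 0.5 TeV. With independent couplings for each flavor, its own single-channel reaches would give $\chi^2\le7.82(3.2/4.8)^8+3.84[2(3.8/4.8)^8+(4.0/4.8)^8]=2.4$ at 4.8 TeV. We therefore read these figures as assuming relations between flavors, and compare with that case only through (\ref{disc}).}

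\begin{table}[!htb]
\caption{Identification reaches on $\Lambda_H$ in TeV. The starred entry is against one model at a time. All others are against arbitrary combinations of the couplings (\ref{CI}).\label{tab:id}}
\begin{center}\small
\begin{tabular}{lccc}\hline
 &\multicolumn{2}{c}{0.5 TeV, $100\ {\rm fb}^{-1}$}&1 TeV, $1000\ {\rm fb}^{-1}$\\
$\chi^2_{\rm CL}$&3.84&7.82&7.82\\ \hline
Bhabha, published \cite{source,PTP07}&$3.1^*$&2.9&6.4\\
All channels of \cite{PTP07} added&---&3.3&7.1\\ \hline
Bhabha, Eq.~(\ref{QBM})&3.18&2.91&---\\
Bhabha and M\o ller&4.14&3.78&$\ge7.56$\\
\quad with both luminosities halved&$\ge3.79$&$\ge3.46$&$\ge7.56$\\
Normalization-free test (Section~\ref{sec:null})&3.89&3.56&7.78\\ \hline
\end{tabular}
\end{center}
\end{table}

At these reaches the cross sections deviate from the SM by about one percent, so quadratic terms are negligible near the minimum. Nor is there a distant minimum. The four sign settings determine the helicity cross sections (\ref{xs}). A coupling $c_{\alpha\alpha}$ leaves the M0 rate in a bin unchanged only if it vanishes or equals $-2$ times the bin average of $\Pi_{\alpha\alpha}(t)+\Pi_{\alpha\alpha}(u)$. The second root differs widely between bins, so it cannot fit them all. The same holds for $c_{\rm LR}$ in B0, and the rates grow without bound at large $|c|$. The best fit therefore has $c=O(gs)$, as assumed in (\ref{CD}).

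\section{Construction of null tests}\label{sec:null}

The effect can also be isolated without a fit, by weighting events in the manner of optimal observables \cite{DN}. Consider $T=\sum_jy_j\int w_j\,\dd\sigma_j$, where $j$ labels the samples and the M\o ller weights are symmetric under $\tau\leftrightarrow v$. Write $[X]_j=\int w_jX_j\,\dd\tau$ and $R_j=\int w_j^2S_j\,\dd\tau$. If $\sum_jy_j[U]_j=\sum_jy_j[V]_j=0$, then by (\ref{lin}) no contact interaction shifts $T$ at first order. The squared graviton shift divided by the Poisson variance has the form (\ref{reach}), with
\begin{equation}
J_T=\frac{\big(\sum_jy_j[W]_j\big)^2}{\sum_jy_j^2R_j/\ell_j}.
\label{JT}
\end{equation}
For $\sum_j\ell_j=1$ the smallest denominator is $(\sum_j|y_j|\sqrt{R_j})^2$. We give three such tests, evaluated with Table~\ref{tab:fun}.

\medskip
{\it a) No final-state spin measurement.} Take pure beams and the full angular range. Use $w=\tau v$ for B1 and M0, and $w=\tau$ for B0. Then
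\begin{equation}
(R,[U],[V],[W])=\big(\tfrac{61}{420},\tfrac15,-\tfrac1{40},-\tfrac{33}{40}\big)_{\rm B1},\quad
\big(\tfrac14,0,\tfrac12,-\tfrac54\big)_{\rm B0},\quad
\big(\tfrac12,\tfrac12,0,\tfrac52\big)_{\rm M0}.
\end{equation}
The choice $y=(-1,-\frac1{20},\frac25)$ cancels both contact terms. For $\kappa=1$ it gives
\begin{equation}
J_T=\frac{(151/80)^2}{\big(\sqrt{61/420}+1/40+\sqrt2/5\big)^2}=7.51 .
\end{equation}
Polar angles alone thus deliver 94\% of the optimum 8.02, and still exceed (\ref{disc}).

\medskip
{\it b) No knowledge of the normalization.} A luminosity error common to all bins could spoil a comparison between two collider modes. It drops out at first order if $[S]_j=0$ for every sample.

We return to partial polarization and $0.05<\tau<0.95$, and put all the $e^+e^-$ luminosity in the two opposite-sign settings. We use $w=\tau-w_0$ for Bhabha and $w=\tau v-w_0$ for M\o ller scattering, with $w_0$ fixed in each sample by $[S]=0$. All integrals reduce to $\int\tau^m\dd\tau$. For $m=-2,\dots,4$ these equal $18.94737$, $2.94444$, $0.9$, $0.45$, $0.28575$, $0.203625$ and $0.154756$. The results are in Table~\ref{tab:mom}.

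\begin{table}[!htb]
\caption{Moments for test {\it b)}. The last column, $Z=\frac q2\,|\int w(S_1-S_0)\dd\tau|$, measures the sensitivity to the polarization error.\label{tab:mom}}
\begin{center}\small
\begin{tabular}{lcccccrc}\hline
Sample&$\ell$&$w_0$&$R$&$[U]$&$[V]$&$[W]$&$Z$\\ \hline
0.74\,B1+0.26\,B0&1&0.11059&0.08588&0.04358&0.01102&$-0.2872$&0.069\\
0.82\,M0+0.18\,M1&1/6&0.11781&0.08458&0.08455&0.00142&$0.4271$&0.033\\
0.18\,M0+0.82\,M1&1/6&0.10888&0.02581&0.02330&0.01231&$0.1584$&0.094\\ \hline
\end{tabular}
\end{center}
\end{table}

The null combination is $y=(-1,0.278,0.863)$. It has $\sum_jy_j[W]_j=0.5425$ and $\sum_jy_j^2R_j/\ell_j=0.240$. Errors on $q$, now coherent in angle, add at most $\xi_P(\sum_j|y_j|Z_j)^2=0.0252\,\xi_P$ to the denominator of (\ref{JT}), however they are correlated between samples. With this worst case $J_T=1.04$ at 0.5 TeV and $0.85$ at 1 TeV. These values give the last row of Table~\ref{tab:id}.

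\medskip
{\it c) No contact approximation for the competitor.} Allow any number of neutral vector bosons, with arbitrary masses and vector and axial couplings to electrons, together with the interactions (\ref{CI}). At tree level they replace the bracket in $A_{\rm LR}(x,y)$ by some function of $y$ alone. By (\ref{xs}), every such model obeys the sum rule
\begin{equation}
\frac{\dd\sigma_{\rm M1}}{\dd\tau}(\tau)=\frac{v^2}{2}\,\frac{\dd\sigma_{\rm B0}}{\dd\tau}(\tau)
+\frac{\tau^2}{2}\,\frac{\dd\sigma_{\rm B0}}{\dd\tau}(1-\tau).
\label{rule}
\end{equation}
No expansion in the couplings or in inverse masses is involved. Hence $T=\int\tau v\,(\dd\sigma_{\rm M1}-v^2\dd\sigma_{\rm B0})$ vanishes for the whole class.

Graviton exchange violates (\ref{rule}), because the brackets of $A_{\rm LR}(u,t)$ and $A_{\rm LR}(s,t)$ differ by $4g(s-u)$. For pure beams and full acceptance, $\sum_jy_j[W]_j=2\int_0^1v^3(1+v)\dd v=9/10$, $R_{\rm M1}=1/20$ and $R_{\rm B0}=1/28$. The best division of the running time gives
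\begin{equation}
J_T=\frac{81/100}{\big[(20\kappa)^{-1/2}+28^{-1/2}\big]^2},
\end{equation}
which is 4.76 for $\kappa=1$ and 2.44 for $\kappa=1/3$. Both exceed the 1.44 that Bhabha scattering can achieve against contact interactions alone.

\section{Concluding remarks}

Bhabha and M\o ller scattering each identify graviton exchange poorly, but the contact interactions that imitate it in the two processes have opposite signs. Table~\ref{tab:opt} shows that no choice of polarization, energy or observable in the $e^+e^-$ channels of \cite{source} can substitute for the change of beam charge. Under the ILC conditions of the earlier studies, the joint fit raises $\chi^2$ eightfold and the reach against general contact interactions from 2.9 to 3.8 TeV (Table~\ref{tab:id}).

At fixed $\Lum/s$, Eqs.~(\ref{reach}) and (\ref{var}) make the reach proportional to $\sqrt s$. For 3 TeV and $3.6\ {\rm ab}^{-1}$ the same Born calculation gives about 23 TeV, against 17 TeV from Bhabha scattering alone. The four-lepton formulae apply equally to $\mu^+\mu^-$ and $\mu^+\mu^+$ collisions.

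Table~\ref{tab:opt} is exact at Born level and leading order in the deviations, for any $M_Z$ and $\theta_W$. Our entries in Table~\ref{tab:id} are evaluations of the displayed formulae in the stated approximations, without radiative corrections or detector simulation. A 20\% change in $J$ would move a reach by less than 3\%. As in the earlier work, identification refers to the specified competitors: a general dimension-8 interaction can reproduce the graviton amplitudes exactly. We have not addressed how to distinguish the contact models from one another.

\end{document}
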